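\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{\scshape Minimum degree in the semi-random tree process:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the semi-random tree process, Builder sees a sequence of independent uniform spanning trees of $K_n$ and keeps one edge of each. Burova and Lichev studied the time needed to reach minimum degree $k$ up to a second term of order $\sqrt n$.

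We give a short proof of their theorem, and correct the constant in its lower bound, which is false as printed. Every strategy needs $kn/2+(c-o(1))\sqrt n$ rounds with high probability, where $c=0.357\ldots$ is explicit, and one deterministic strategy matches this bound for all $k\le n/100$. This implies both of their upper bounds, as well as their conjecture on the range $k=o(n)$. The proof rests on the matrix-tree theorem and Chebyshev's inequality.
\end{abstract}

\section{Introduction}

The semi-random graph process is a game, proposed by Michaeli and first analysed in~\cite{BHKPSS}, in which a player called Builder grows a graph on $n$ vertices by selecting, in each round, one edge of a random spanning star of $K_n$. Burova and Lichev~\cite{BL} replaced the star by a uniform spanning tree. They showed that in this \emph{semi-random tree process} several spanning structures, including perfect matchings and Hamiltonian cycles, can be built in a number of rounds asymptotic to their size. Later, Anastos, Collares, Erde, Kang, Schmid and Sorkin~\cite{ACEKSS} proved that any prescribed $n$-vertex graph of maximum degree $\Delta$ can be built in $(1+o_\Delta(1))\Delta n/2$ rounds in both processes, improving on~\cite{BGHK} in the case of stars.

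This paper concerns the first and most precise theorem of~\cite{BL}, on the time needed to reach minimum degree $k$. For growing $k$, the first-order term $kn/2$ also follows from~\cite{ACEKSS}, but we know of no treatment of the second-order term other than the original one. That proof derives several estimates on random trees from the Aldous--Broder algorithm, applies the differential equation method, and follows each increase of the minimum degree through four regimes. We replace these steps by one eigenvalue computation, one martingale and one lemma on greedy matchings.

\paragraph{Notations.} Asymptotics are taken as $n\to\infty$, and $n$ is assumed large throughout. The abbreviation \emph{whp} means with probability tending to $1$. We write $[n]=\{1,\dots,n\}$ and $V=V(K_n)$. An edge lies \emph{inside} a set if both of its ends belong to that set.

\paragraph{Formal description of the process.} Let $T_1,T_2,\dots$ be independent uniform spanning trees of $K_n$, and let $G_0$ be the empty graph on $V$. In round $i$, Builder sees $T_i$ and forms $G_i$ by adding an edge of $T_i$ to $G_{i-1}$. The edge may already be present, but Builder may not pass. Given $k=k(n)\in[n-1]$ and a strategy, $\tau$ denotes the first $i$ for which $G_i$ has minimum degree at least $k$.

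In~\cite{BL}, a strategy is a (possibly random) function of the current graph and the current tree. Our lower bound also allows dependence on the whole past, while our upper bound uses a deterministic function of the current graph and tree.

\subsection{Our results}

Set
\[
c=\frac12\int_0^\infty\frac{dx}{2e^{x^2}-1}=\frac{\sqrt\pi}{4}\sum_{j\ge1}\frac{1}{2^j\sqrt j}=0.357\ldots,
\]
where the series comes from expanding the integrand as $\sum_{j\ge1}2^{-j}e^{-jx^2}$.

\begin{theorem}\label{thm:main}
\hfill
\begin{enumerate}[(i)]
\item\label{lower} For every $k\in[n-1]$ and every strategy, whp
\[
\tau\ge \tfrac{kn}{2}+(c-o(1))\sqrt n.
\]
\item\label{upper} For every $k\le n/100$, there is a deterministic strategy for which whp
\[
\tau\le \tfrac{kn}{2}+(c+o(1))\sqrt n
\]
and every vertex of $G_\tau$ has degree $k$ or $k+1$.
\end{enumerate}
\end{theorem}

Let us compare this with Theorem~1.2 of~\cite{BL}.\footnote{Statements and numbers from~\cite{BL} refer to the arXiv text in which this theorem carries the constant $\sqrt{2\pi}/4$. We have not compared that text with the journal version.} With $c'=\sqrt{2\pi}/4=0.626\ldots$, that theorem makes three assertions, each holding whp:
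\begin{enumerate}[(a)]
\item $\tau\ge kn/2+(c'-o(1))\sqrt n$ for every $k\le n-1$ and every strategy;
\item for $k=o(\sqrt n)$, some strategy gives $\tau\le kn/2+(c'+o(1))\sqrt n$, with final degrees $k$ and $k+1$;
\item for $k=o(n)$, some strategy gives $\tau\le kn/2+O(\max\{k,\sqrt n\})$, with final degrees $k$ and $k+1$.
\end{enumerate}
Since $c<c'$, Theorem~\ref{thm:main}~\eqref{upper} implies (b) and (c). It also proves Conjecture~1.3 of~\cite{BL}, which asks for (b) whenever $k=o(n)$. On the other hand, it shows that \emph{assertion (a) is false with the constant $c'$}; Remark~\ref{rem:false} gives a separate short check of this. Theorem~\ref{thm:main}~\eqref{lower} is the corrected assertion, in the same range of $k$ and with the best possible constant. The other theorems of~\cite{BL} are not discussed here.

Two ideas are taken from~\cite{BL}: raising the minimum degree one unit at a time while preferring edges with many ends of minimum degree, and the observation that the second term is governed by the probability that a tree has no edge inside a given set. Measuring time by a sum of reciprocal drifts is a standard device in drift analysis, see~\cite{Len}. The simplification of the strategy comes from two further points. First, the two halves of $V$ take turns to serve as a reserve for each other, so that no estimate has to be carried from one degree to the next. Second, an independent set is saved for the end, so that edges built earlier do not interfere with the rounds that determine $c$.

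\paragraph{Plan of the paper.} Section~\ref{sec:prelim} contains the facts we need on random trees. Section~\ref{sec:proofs} proves the lower bound and then the upper bound.

\section{Preliminaries}\label{sec:prelim}

\subsection{The matrix-tree theorem}

Put $q_s=(1-s/n)^{s-1}$ for $s\in[n]$, and extend this by $q_s=1$ for $s\le0$ and $q_s=0$ for $s>n$. The sequence $(q_s)$ is non-increasing.

We use Kirchhoff's matrix-tree theorem in the following form: if the Laplacian of an $n$-vertex graph has eigenvalues $\mu_2,\dots,\mu_n\ge0$ on the orthogonal complement $\mathbf 1^\perp$ of the all-ones vector, then the graph has $\mu_2\cdots\mu_n/n$ spanning trees. Its application to $K_n$ with some edges removed is classical, see~\cite{Moon}. The second part of the next lemma is obtained by a random walk argument in~\cite[Lemma~2.6]{BL}.

\begin{lemma}\label{lem:tree}
Let $T$ be a uniform spanning tree of $K_n$ and let $F\subseteq E(K_n)$. Then $\Prob(E(T)\cap F=\emptyset)\le e^{-2|F|/n}$. If $F$ consists of all edges inside a set of $s\ge1$ vertices, then this probability equals $q_s$.
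\end{lemma}

\begin{proof}
Let $\lambda_2,\dots,\lambda_n$ be the Laplacian eigenvalues of $(V,F)$ on $\mathbf 1^\perp$. Their sum is the trace $2|F|$. The Laplacian of $K_n$ acts on $\mathbf 1^\perp$ as multiplication by $n$, so the eigenvalues for $K_n\setminus F$ are $n-\lambda_j\ge0$. Dividing the number of spanning trees of $K_n\setminus F$ by that of $K_n$ gives
\[
\Prob(E(T)\cap F=\emptyset)=\prod_{j=2}^n\Big(1-\frac{\lambda_j}{n}\Big)\le e^{-2|F|/n}.
\]
For a clique on $s$ vertices, $s-1$ of the $\lambda_j$ equal $s$ and the others vanish.
\end{proof}

\subsection{Two sums}

Put $h_s=1/(2-q_s)$ and $\Lambda=\sum_{s=1}^{kn}h_s$. The sequence $(h_s)$ is non-increasing and takes values in $[1/2,1]$.

\begin{lemma}\label{lem:sums}
We have $\sum_{s\ge1}q_s=\big(\tfrac{\sqrt\pi}{2}+o(1)\big)\sqrt n$ and, uniformly in $k\ge1$, $\Lambda=\tfrac{kn}{2}+(c+o(1))\sqrt n$.
\end{lemma}

\begin{proof}
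Fix $x>0$ and let $s=\lceil x\sqrt n\rceil$. Then $q_s\to e^{-x^2}$ and $q_s\le e^{-s(s-1)/n}\le e^{x-x^2}$. By dominated convergence, for any continuous $f$ with $0\le f(q)\le q$ on $[0,1]$,
\[
\frac1{\sqrt n}\sum_{s=1}^nf(q_s)=\int_0^\infty f\big(q_{\lceil x\sqrt n\rceil}\big)\,dx\longrightarrow\int_0^\infty f\big(e^{-x^2}\big)\,dx.
\]
Take $f(q)=q$ for the first claim and $f(q)=\frac1{2-q}-\frac12=\frac{q}{2(2-q)}$ for the second.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:main}~\eqref{lower}}{Proof of the lower bound}}

Fix any strategy. We follow the \emph{deficiency} and its decrements,
\[
D_i=\sum_{v\in V}\max\{k-\deg_{G_i}(v),0\},\qquad \xi_i=D_i-D_{i+1}\in\{0,1,2\}.
\]
Thus $D_0=kn$, and $\tau$ is the first time at which $D_i=0$. For $i<\tau$, choose by some fixed rule a set $U_i$ of exactly $\min\{D_i,n\}$ vertices containing all vertices of degree less than $k$ in $G_i$. Let $\eta_i=2$ if $T_{i+1}$ has an edge inside $U_i$, and $\eta_i=1$ otherwise. Then $\xi_i\le\eta_i$. We call round $i+1$ \emph{wasteful} if $\xi_i<\eta_i$.

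The following lemma gives the lower bound, and shows that it is attained by any strategy with few wasteful rounds.

\begin{lemma}\label{lem:clock}
For every strategy, whp both of the following hold:
\begin{enumerate}[(a)]
\item $\tau\ge\Lambda-2n^{1/3}$;
\item if at most $n^{1/3}$ rounds up to time $\tau$ are wasteful, then $\tau\le\Lambda+3n^{1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=\lceil kn/2+\sqrt n\rceil$ and $\rho=\min\{\tau,N\}$. Since $c<1$, Lemma~\ref{lem:sums} gives $N>\Lambda+3n^{1/3}$. Define
\[
M=\sum_{0\le i<\rho}(h_{D_i}\eta_i-1).
\]
Given the first $i<\tau$ rounds, Lemma~\ref{lem:tree} shows that $\eta_i=1$ with probability $q_{D_i}$, so $\eta_i$ has conditional mean $1/h_{D_i}$. Hence the terms of $M$ are martingale differences, with conditional variances at most $q_{D_i}$. As $D_i\ge kn-2i$ and $(q_s)$ is non-increasing,
\[
\E M^2\le\sum_{0\le i<N}q_{kn-2i}\le\sum_{s\ge1}q_s+\sqrt n+1=O(\sqrt n).
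\]
By Chebyshev's inequality, whp $|M|\le n^{1/3}$. We assume this from now on.

Next, we have deterministically
\begin{equation}\label{eq:telescope}
0\le\sum_{D_\rho<s\le kn}h_s-\sum_{0\le i<\rho}h_{D_i}\xi_i\le\frac12.
\end{equation}
Indeed, this difference is the sum of $h_{D_i-1}-h_{D_i}$ over those $i<\rho$ with $\xi_i=2$, and these are distinct increments of a monotone sequence with values in $[1/2,1]$.

If $\tau>N$, then (a) is clear. Otherwise $\rho=\tau$ and $D_\rho=0$, so $\eta_i\ge\xi_i$ and~\eqref{eq:telescope} give
\[
\tau=\sum_{0\le i<\rho}h_{D_i}\eta_i-M\ge\Lambda-\tfrac12-n^{1/3}.
\]
For (b), note that $h_{D_i}(\eta_i-\xi_i)$ is at most $2$ in a wasteful round and is $0$ in any other round. So, by~\eqref{eq:telescope},
\[
\rho=\sum_{0\le i<\rho}h_{D_i}\eta_i-M\le\Lambda+2n^{1/3}+n^{1/3}<N,
\]
and therefore $\tau=\rho\le\Lambda+3n^{1/3}$.
\end{proof}

Theorem~\ref{thm:main}~\eqref{lower} is immediate from Lemma~\ref{lem:clock}~(a) and Lemma~\ref{lem:sums}.

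\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:main}~\eqref{upper}}{Proof of the upper bound}}

The strategy repeats one greedy procedure, which covers a set $A$ by a matching with the help of a reserve $B$.

\begin{algorithm}[Sweep]\label{alg:sweep}
Input: disjoint sets $A,B\subseteq V$ and a graph $H$ on $V$. An edge is \emph{admissible} if it lies inside the current set $A\cup B$ and does not belong to $H$. While $A\neq\emptyset$, play a round as follows:
\begin{itemize}
\item if the offered tree has no admissible edge, the sweep \emph{fails} and stops;
\item otherwise, build an admissible edge of the tree with as many ends in $A$ as possible (breaking ties by a fixed order), and delete its ends from $A$ and $B$.
\end{itemize}
A round is \emph{idle} if the edge built in it has both ends in $B$.
\end{algorithm}

A sweep that does not fail builds a matching, one edge per round, that avoids $H$, covers the initial set $A$, and lies inside the initial set $A\cup B$.

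\begin{lemma}\label{lem:sweep}
Fix $\delta>0$. Suppose that $H$ has maximum degree at most $\delta n$ and that initially $|B|\ge5\delta n$. Then, with probability $1-O(n^{-3})$, the sweep does not fail and has $O(\log^2n)$ idle rounds. The implied constants depend only on $\delta$.
\end{lemma}

\begin{proof}
Call a set \emph{large} if it has at least $2\delta n$ vertices. If $A$ or $B$ is large, there are at least $\delta n(\delta n-1)$ admissible edges inside it. A sweep has at most $n$ rounds, so by Lemma~\ref{lem:tree} and a union bound, with probability $1-e^{-\Omega(n)}$,
\begin{itemize}
\item[(P1)] in every round, the tree has an admissible edge inside each of the sets $A,B$ that is large.
\end{itemize}

If $|A|=a\ge1$ and $B$ is large, then at least $a\delta n$ admissible edges join $A$ to $B$. By Lemma~\ref{lem:tree}, the next round is then idle with conditional probability at most $e^{-2\delta a}$. The rounds that start with $|A|=a$ and $B$ large are consecutive, and only the last of them can be non-idle. Hence the probability that at least $\ell$ of them are idle is at most $e^{-2\delta a\ell}$, which is at most $n^{-4}$ for $\ell=\lceil 2\log n/(\delta a)\rceil$. By a union bound over $a\in[n]$, with probability at least $1-n^{-3}$,
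\begin{itemize}
\item[(P2)] at most $\sum_{a=1}^n\frac{2\log n}{\delta a}=O(\log^2n)$ idle rounds start with $B$ large.
\end{itemize}

Assume (P1) and (P2), and consider the initial segment of rounds that start with $B$ large. By (P1), none of them fails, and those that start with $A$ large take no vertex from $B$. Once $A$ is not large, there are fewer than $2\delta n$ non-idle rounds, since each of them shrinks $A$. A non-idle round takes at most one vertex from $B$, and an idle round takes two. So at the end of the segment $|B|\ge3\delta n-O(\log^2n)$, and $B$ is still large. The segment is therefore the entire sweep, and the lemma follows.
\end{proof}

Now let $k\le n/100$. Fix sets $R\subseteq S\subseteq V$ with $|R|=\lceil n/20\rceil$ and $|S|=\lfloor n/2\rfloor$. Put $S_m=S$ for $m<k$, and $S_k=R$.

\begin{algorithm}[Builder's strategy]\label{alg:main}
For $m=1,\dots,k$, stage $m$ consists of two sweeps:
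\begin{enumerate}[(1)]
\item a sweep in which $A$ is the set of vertices of degree $m-1$ outside $S_m$, and $B=S_m$;
\item a sweep in which $A$ is the set of vertices of degree $m-1$ in $S_m$, and $B=V\setminus S_m$.
\end{enumerate}
In each sweep, $H$ consists of all edges built before that sweep and, if $m<k$, all edges inside $R$.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\eqref{upper}]
We first track the degrees, assuming that no sweep has failed so far. We claim that at the start of stage $m$, the vertices of $S$ have degree $m-1$ and all others have degree $m-1$ or $m$. This holds for $m=1$. Suppose it holds for $m$, and recall that $S_m\subseteq S$. Each sweep adds a matching of new edges, so:
\begin{itemize}
\item after sweep (1), the vertices outside $S_m$ have degree $m$, and those in $S_m$ have degree $m-1$ or $m$;
\item after sweep (2), the vertices in $S_m$ have degree $m$, and those outside have degree $m$ or $m+1$.
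\end{itemize}
For $m<k$ this is the claim for $m+1$. For $m=k$ it shows that the algorithm ends at time $\tau$, with all degrees equal to $k$ or $k+1$. Moreover, no degree exceeds $k$ before the last sweep.

Consequently, Lemma~\ref{lem:sweep} applies to every sweep, conditionally on the preceding ones. For $m<k$, the graph $H$ has maximum degree at most $k+|R|-1\le0.06n$ and $|B|\ge\lfloor n/2\rfloor$, so we take $\delta=0.06$. For $m=k$, it has maximum degree at most $n/100$ and $|B|\ge n/20$, so we take $\delta=0.01$. By a union bound over the $2k$ sweeps, whp none of them fails and the last one has $O(\log^2n)$ idle rounds.

On this event, we count the wasteful rounds. Before the last sweep, every edge built is new and no degree exceeds $k$, so $\xi_i=2$ and no round is wasteful. During the last sweep, the vertices of $A$ have degree $k-1$ and all others have degree at least $k$, so $U_i=A$. Furthermore, every edge inside $A$ is admissible. Indeed, $A\subseteq R$, and an edge inside $R$ can only have been built in stage $k$, in which case both of its ends already have degree $k$. Thus $\eta_i=2$ implies $\xi_i=2$, and only idle rounds can be wasteful. So there are $O(\log^2n)$ wasteful rounds in total, and Lemma~\ref{lem:clock}~(b) together with Lemma~\ref{lem:sums} gives the bound on $\tau$.

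Finally, Algorithm~\ref{alg:main} is a function of the current graph $G$ and the current tree, as required in~\cite{BL}. Before any failure, $m-1$ is the minimum degree of $G$, and sweep (1) is running exactly when some vertex outside $S_m$ has degree $m-1$. The current sets $A$ and $B$ can be read off from the degrees, and the edges built during the current sweep do not meet $A\cup B$, so $G$ also determines the admissible edges. Whenever this rule provides no edge, Builder takes the first edge of the tree.
\end{proof}

\begin{remark}\label{rem:false}
Here is a direct check that the lower bound fails with the constant $c'=\sqrt{2\pi}/4$. Let $k=1$. Builder joins two isolated vertices when possible, and otherwise takes any edge of the tree at an isolated vertex. The second kind of round occurs exactly $2\tau-n$ times. For each $s$, it occurs at most once with $s$ isolated vertices left, and it does so with probability at most $q_s$. By Lemma~\ref{lem:sums}, $\E[\tau-n/2]\le(\sqrt\pi/4+o(1))\sqrt n$. By Markov's inequality, the event $\tau\ge n/2+(c'-o(1))\sqrt n$ therefore has probability at most $1/\sqrt2+o(1)$.

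The discrepancy arises in the final integration in~\cite{BL}. The drift $2-e^{-y^2}$ found there is correct, but the elapsed time is the integral of its reciprocal, and $\int_0^\infty e^{-y^2}\,dy$ equals $\sqrt\pi/2$ rather than $\sqrt{2\pi}/2$.
\end{remark}

\end{document}
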